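# Spin clusters on a plane of the Ising model do not percolate at the Curie point in four and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric spin clusters on a two-dimensional cross section of the Ising model have been reported to percolate exactly at the Curie point of the surrounding lattice, in three and in four dimensions. This was proposed as a general mechanism of dimensional reduction. We prove that it fails in every dimension $d\ge4$. On a coordinate plane the cluster radii decay exponentially above the Curie temperature, at it, and in an interval below it. The same holds after adding any proportion $s<1$ of the diagonals that make the plane self-matching, but not after adding all of them.

We also find the percolation temperature $T_p$ of the plane in high dimensions. As $d\to\infty$, the ratio $T_p/T_c$ tends to $(2p_c-1)/\operatorname{artanh}(2p_c-1)\approx0.988$, where $p_c$ is the site percolation threshold of the square lattice.

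The main tool is a comparison between covariances and pivotal probabilities that survives at the critical point, including the marginal case $d=4$. The case $d=3$ is not settled.

**Keywords:** percolation, Ising model, geometric spin clusters, dimensional reduction, stochastic localization

## 1. Introduction

Take an Ising ferromagnet on $\mathbb Z^d$, single out one coordinate plane, and mark every site of that plane whose spin points up. At infinite temperature the marked sites are independent and have density $1/2$. This is below the site percolation threshold $p_c\approx0.5927$ of the square lattice, so they form only finite islands. At low temperature, in the plus phase, almost the whole plane is marked. On cooling, an infinite cluster therefore first appears at some temperature $T_p$. The nearest-neighbour clusters of like spins are called geometric spin (GS) clusters, and our question is whether $T_p$ is the Curie temperature $T_c$.

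In two dimensions it is, as Coniglio, Nappi, Peruggi and Russo proved in 1976 [1]. In three dimensions, Dotsenko et al. [2] observed scaling of the cluster boundaries on cross sections at $T_c$. Saberi and Dashti-Naserabadi [3] then concluded from simulations that $T_p=T_c$ on a plane of the cubic lattice. Saberi's review [4, Sec. 4.4] presents this as a reduction of bulk criticality to a planar problem. It reports preliminary evidence of the same coincidence for $d=4$, and suggests that it may hold regardless of dimension.

Recent simulations by Zhu, Chen, Li, Fang and Deng [5] disagree for $d=3$. They give $1/T_p=0.221708(8)$ against $1/T_c=0.2216546$, and find the plane critical at $T_c$ when its adjacency is made self-matching. Related rigorous work concerns clusters in the whole lattice, where the minority spins are known to percolate slightly below $T_c$ for large $d$ [6] and for $d\ge8$ [7]. To our knowledge, no proof that $T_p\ne T_c$ on a plane has appeared for any $d\ge3$.

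Let $P=\mathbb Z^2\times\{0\}^{d-2}$, and let $\mu^+_\beta$ be the plus state of the nearest-neighbour model at inverse temperature $\beta$. Write $\beta_c=1/T_c$, and let $\beta_p=1/T_p$ be the infimum of those $\beta$ for which the plus sites percolate in $P$. Colour the faces of $P$ like a chessboard. Independently of the spins and of each other, declare the black faces *active* with probability $s$. Let $G_s$ be the square lattice $P$ together with both diagonals of every active face. The GS clusters correspond to $s=0$, and $G_1$ is self-matching.

**Theorem 1.** *Let $d\ge4$ and $0\le s<1$. There are $\beta_1>\beta_c$ and $c,C>0$ such that, for all $\beta\le\beta_1$ and $n\ge1$, with spins distributed according to $\mu_\beta^+$,*

$$
\mathbb P\big(\text{a path of plus sites in }G_s\text{ joins }0\text{ to distance }n\big)\le Ce^{-cn}. \tag{1}
$$

*In particular, $T_p<T_c$.*

The range of $s$ is optimal, since (1) fails for $s=1$ and $\beta=\beta_c$ (Section 4.1). The second result measures the gap between the two temperatures. Recall that $p_c>1/2$ [8], and put

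$$
m_c=2p_c-1,\qquad b_c=\frac{\operatorname{artanh}m_c}{m_c}\approx1.0117 .
$$

**Theorem 2.** *Let $b_-<b_c<b_+$ and let $d$ be large enough. Under $\mu^+_\beta$, almost surely, all plus GS clusters in $P$ are finite if $2d\beta\le b_-$, and one of them is infinite if $2d\beta\ge b_+$. Consequently $T_p/T_c\to1/b_c$ as $d\to\infty$.*

The proof of Theorem 1 follows the enhancement strategy of Aizenman and Grimmett [9]: removing a few diagonals should outweigh a small magnetic field. The response to the diagonals is a sum of pivotal probabilities, whereas the response to the field is a sum of covariances. For independent spins Russo's formula identifies the two, and an Ising counterpart for the planar model at high temperature is given in [10]. We need such a comparison at the critical point.

We obtain it by stochastic localization [11] and the correlation inequality of Ding, Song and Sun [12]. Bauerschmidt and Dagallier [13] combined these two kinds of tools to prove log-Sobolev inequalities. For $d=4$ the correlations along the plane are not summable, and a further argument is needed. It uses the interpretation of localization as noisy observation [14], together with Carleson's embedding argument.

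The paper is arranged as follows. Section 2 recasts the cross section as a bond model and collects the known results that we use. Section 3 compares covariances with pivotal probabilities. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 concludes.

## 2. Basic properties of the model

Distances are taken in the supremum norm. In Sections 2–4 we fix $d\ge4$. The constants $c,C$ may change from line to line, and they are uniform in $\beta\le\beta_c$.

### 2.1. The cross section as a bond model

Let $\mathbb L$ be the graph whose vertices are the black faces, two faces being adjacent when they share a corner. It is a square lattice, which we identify with $\mathbb Z^2$. Every site of $P$ is the common corner of exactly two black faces, so the sites of $P$ are the edges of $\mathbb L$. Call an edge *open* if its spin is $+$. The distance between two sites in $P$ is between one and two times the distance between the corresponding midpoints in $\mathbb L$.

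Two sites are nearest neighbours when their edges meet at a right angle. They are opposite corners of a black face when their edges meet in a straight line. Call a vertex of $\mathbb L$ *blocked* if it is inactive and its open edges are precisely two collinear ones. A path of plus sites in $G_s$ then yields an open path in $\mathbb L$ with no blocked interior vertex. For $s=1$ nothing is blocked, and we have ordinary bond connectivity.

Let $B_r(v)$ be the box of radius $r$ around $v$ in $\mathbb L$, and $E_r(v)$ the set of its edges. We omit $v$ when it is the origin. Let $A(v,r)$ be the event that an open path with no blocked interior vertex joins $B_r(v)$ to $\partial B_{2r}(v)$. This event is increasing in the spins and in the set of active vertices. It depends only on the spins in $E_{2r}(v)\setminus E_r(v)$ and on which vertices of $B_{2r}(v)$ are active.

### 2.2. Correlation and crossing inequalities

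For $\beta\le\beta_c$ there is a unique Gibbs state, denoted by $\mu$. We use the Markov property, the Griffiths and FKG inequalities and Holley's criterion without further comment [15, 16]. We also use the following results.

(a) *The Ding–Song–Sun inequality* [12, Thm. 1.1 and Cor. 1.3]. Consider a finite ferromagnetic Ising model with an arbitrary external field $g$, which may include frozen spins. For any set $D$ of unfrozen sites,

$$
\langle\sigma_x\mid\sigma_D=+\rangle_g-\langle\sigma_x\mid\sigma_D=-\rangle_g\le2\langle\sigma_x\mid\sigma_D=+\rangle_0 .
$$

Moreover, $\operatorname{Cov}_g(\sigma_x,\sigma_y)\le\langle\sigma_x\sigma_y\rangle_0$.

(b) *The infrared bound* [17, 18]. We have $\langle\sigma_x\sigma_y\rangle_{\beta_c}\le C(1+|x-y|)^{2-d}$.

(c) *Decay of the boundary influence* [19, Thms. 1.2 and 1.4]. Let $M(r)$ be the magnetization at the centre of $[-r,r]^d$ with plus boundary condition at $\beta_c$. Then $M(r)\le C(\log r)^{5/2}/r$ for $r\ge2$. We only need $M(r)\le Cr^{-1/2}$.

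(d) *The Russo–Seymour–Welsh theorem of Köhler-Schindler and Tassion* [20, Thm. 1]. For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ with the following property. Take a positively associated bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries. If a $2\rho n\times2n$ rectangle is crossed in the short direction with probability $p$, then it is crossed in the long direction with probability at least $\psi_\rho(p)$.

(e) *The OSSS inequality for monotonic measures* [21, Thm. 1.1]. Let $\omega$ have a monotonic law on a finite product $\{0,1\}^I$; for example, a positive law satisfying the FKG lattice condition. Let an increasing function $f$ with values in $[0,1]$ be determined by a decision tree that reveals $\omega_i$ with probability $\delta_i$. Then $\operatorname{Var}f\le\sum_i\delta_i\operatorname{Cov}(f,\omega_i)$.

### 2.3. Boundary conditions and fields

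For finite $H\subset\mathbb Z^d$ and $g\in\mathbb R$, let $\mu^{H,g}$ be the probability measure proportional to $\exp(g\sum_{x\in H}\sigma_x)\,\mu$. The next lemma says that a small field absorbs a distant boundary condition. It plays the role of sprinkling for the Gaussian free field [22].

**Lemma 3.** *There is a constant $C_1$ with the following property. Let $H,D$ be finite sets at distance greater than $r$, and let $h\ge C_1M(r)$. For every $g$, the law of $\sigma_H$ under $\mu^{H,g}(\,\cdot\mid\sigma_D=+)$ is stochastically dominated by its law under $\mu^{H,g+h}$.*

*Proof.* Fix $x\in H$ and a configuration $\zeta$ on $H\setminus\{x\}$. Put

$$
p=\mu(\sigma_x=+\mid\zeta),\qquad p^\pm=\mu(\sigma_x=+\mid\zeta,\ \sigma_D=\pm).
$$

Then $p^-\le p\le p^+$. Applying (a) in finite boxes and passing to the limit gives $p^+-p^-\le M(r)$. All three probabilities are bounded away from $0$ and $1$, so the log-odds of $p^+$ exceeds that of $p$ by at most $CM(r)$. A field $g$ on $H$ adds $2g$ to each log-odds. Holley's criterion now gives the claim. ∎

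## 3. Covariances and pivotal sites

For a function $f$ of the spins, let $\nabla_xf$ be its value with $\sigma_x=+$ minus its value with $\sigma_x=-$.

**Proposition 4.** *Let $0<\varepsilon<1$, and let $n=2^K$ be large in terms of $\varepsilon$ and $d$. Let $\beta\le\beta_c$, let $Q\subset P$ be a square of $n\times n$ sites, and let $\nu$ be obtained from $\mu$ by adding any finite field on $Q$. Then every $f:\{\pm1\}^Q\to[0,1]$ satisfies*

$$
\sum_{x\in Q}|\operatorname{Cov}_\nu(f,\sigma_x)|\le n^\varepsilon\Big(\sum_{x\in Q}\nu(|\nabla_xf|)+n^{-10}\Big). \tag{2}
$$

It suffices to prove this with $\mu$ replaced by the free measure in a large finite box, with constants independent of the box.

### 3.1. Stochastic localization

Let $\mathcal E$ be the set of edges of $\mathbb Z^d$ with an endpoint in $Q$, and let $V$ be the set of their endpoints. Write $\bar x$ for the projection of $x$ on $P$. At most $2d$ points of $V$ have the same projection, and all the projections lie in a square $R$ of side $2n$.

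Define $\ell_x=\sigma_x$ for $x\in V$, and $\ell_e=\sqrt\beta\,(\sigma_u+\sigma_v)$ for $e=uv\in\mathcal E$. Sample $\sigma$ from $\nu$ and observe

$$
Y_i(t)=t\,\ell_i(\sigma)+W_i(t),\qquad i\in V\cup\mathcal E,\quad 0\le t\le1,
$$

where the $W_i$ are independent standard Brownian motions. Let $\mathcal F_t$ be the filtration generated by $Y$. By Bayes' formula, the law $\nu_t$ of $\sigma$ given $\mathcal F_t$ is proportional to

$$
\exp\Big(\sum_i\big[Y_i(t)\ell_i-\tfrac t2\ell_i^2\big]\Big)\,\nu .
$$

Since $\ell_e^2/2=\beta(1+\sigma_u\sigma_v)$, this is an Ising measure in a random field, with coupling $(1-t)\beta$ on $\mathcal E$ and $\beta$ elsewhere.

Let $\Gamma_t(x,y)=\operatorname{Cov}_{\nu_t}(\sigma_x,\sigma_y)$ for $x,y\in V$. By (a), (b) and the Griffiths inequalities,

$$
0\le\Gamma_t(x,y)\le C(1+|\bar x-\bar y|)^{-2}. \tag{3}
$$

The row sums of $\Gamma_t$ are thus at most $CK$. Since $\Gamma_t$ is symmetric, its operator norm on $\ell^q(V)$ satisfies $\|\Gamma_t\|_q\le CK$ for every $q\ge1$.

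Put $a_t(x)=\operatorname{Cov}_{\nu_t}(f,\sigma_x)$ for $x\in V$. For any function $\varphi$ of the spins, the filtering equation reads

$$
d\nu_t(\varphi)=\sum_i\operatorname{Cov}_{\nu_t}(\varphi,\ell_i)\,d\widehat W_i(t),
$$

where the processes $\widehat W_i(t)=Y_i(t)-\int_0^t\nu_r(\ell_i)\,dr$ are independent Brownian motions. Define the symmetric matrix $J$ by $\sum_i\ell_i(\sigma)\ell_i(\sigma')=\sigma^{\mathsf T}J\sigma'$. Its entries are nonnegative and its row sums are at most $1+4d\beta$.

Itô's formula, applied to $\nu_t(f\sigma_x)-\nu_t(f)\nu_t(\sigma_x)$, shows that $a_t$ has drift $-\Gamma_tJa_t$. Therefore

$$
a_t=\mathbb E\Big[a_1+\int_t^1\Gamma_rJa_r\,dr\ \Big|\ \mathcal F_t\Big]. \tag{4}
$$

Under $\nu_1$ the spins in $Q$ are independent of each other and of all remaining spins. Hence $a_1$ vanishes outside $Q$, and $|a_1(x)|\le\nu_1(|\nabla_xf|)$ for $x\in Q$. Averaging gives

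$$
\mathbb E\|a_1\|_1\le\sum_{x\in Q}\nu(|\nabla_xf|). \tag{5}
$$

### 3.2. The marginal dimension

For $d\ge5$ the row sums of $\Gamma_t$ are bounded, and (2) follows from (4), (5) and Grönwall's lemma. For $d=4$ the bound $CK$ would cost a fixed power of $n$, which is too much. The next lemma, valid for all $d\ge4$, shows that the observations typically reduce the norm.

**Lemma 5.** *For each $t\in[K^{-1/2},1]$, we have $\|\Gamma_t\|_2\le CK^{5/6}$ with probability at least $1-n^{-20}$.*

*Proof. Step 1: sums over squares.* For $U\subset P$, let $V_U=\{x\in V:\bar x\in U\}$. We claim that if $U$ is a square whose side $l\le8n$ is a power of two, then

$$
\sum_{x,y\in V_U}\Gamma_t(x,y)\le CK^{1/2}|U| \tag{6}
$$

with probability at least $1-e^{-K^2/2}$.

Let $N\in[K,2K)$ be a power of two. If $l<N$, then (3) bounds the sum by $C|U|\log K$. Otherwise, cut $U$ into $N^2$ equal squares $U_j$.

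Suppose that $\bar x\in U_j$ is at distance $\rho\ge1$ from the complement of $U_j$. By (3), the sum of $\Gamma_t(x,y)$ over $y\in V_U\setminus V_{U_j}$ is at most $C(1+\log(l/\rho))$. The average of this bound over $U_j$ is at most $C\log K$. So the pairs lying over different subsquares contribute at most $C|U|\log K$.

The remaining pairs contribute $\sum_j\operatorname{Var}_{\nu_t}\big(\sum_{x\in V_{U_j}}\sigma_x\big)$. For the nonempty sets $V_{U_j}$, the variables

$$
Z_j=(t|V_{U_j}|)^{-1/2}\sum_{x\in V_{U_j}}W_x(t)
$$

are independent standard Gaussians. The total spin of $V_{U_j}$ differs from the observed quantity $t^{-1}\sum_{x\in V_{U_j}}Y_x(t)$ by $-(|V_{U_j}|/t)^{1/2}Z_j$. Hence, with $X=\sum_jZ_j^2$, the sum of the variances is at most

$$
\frac{2d\,|U|}{tN^2}\,\mathbb E[X\mid\mathcal F_t].
$$

The inequalities of Markov and Jensen give

$$
\mathbb P\big(\mathbb E[X\mid\mathcal F_t]>4N^2\big)\le e^{-N^2}\,\mathbb E e^{X/4}\le(\sqrt2/e)^{N^2}\le e^{-K^2/2}.
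$$

Since $1/t\le K^{1/2}$, this proves (6).

For each dyadic subsquare $D$ of $R$, let $3D$ be the concentric square with three times the side. Choose a square $U\supset3D$ with four times the side of $D$. There are at most $6n^2$ such squares. For large $K$, (6) therefore holds for all of them with probability at least $1-n^{-20}$. We work on this event.

*Step 2: from squares to the operator norm.* For a dyadic square $D\subset R$ of side $2^k$, where $0\le k\le K+1$, let

$$
\Pi_D=\{(x,y)\in V^2:\ \bar x\in D,\ \lfloor2^{k-1}\rfloor\le|\bar x-\bar y|<2^k\}.
$$

These sets partition $V^2$. On $\Pi_D$ we have $\bar y\in3D$ and $\Gamma_t(x,y)\le C/|D|$. Put

$$
\alpha_D=\sum_{\Pi_D}\Gamma_t(x,y),\qquad\gamma_D=\alpha_D^{1/3}|D|^{2/3}.
$$

For every dyadic square $D_0$, Hölder's inequality and (6) give

$$
\sum_{D\subset D_0}\gamma_D\le\big(CK^{1/2}|D_0|\big)^{1/3}\big((K+2)|D_0|\big)^{2/3}\le CK^{5/6}|D_0|.
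$$

Grouping by maximal dyadic squares, we obtain for any $\Omega\subset P$

$$
\sum_{D\subset\Omega}\gamma_D\le CK^{5/6}|\Omega|. \tag{7}
$$

Take a vector $v\ge0$ on $V$. Set $w(z)=\sum_{x:\bar x=z}v_x^{3/2}$, and let $w^*$ be the Hardy–Littlewood maximal function of $w$ on $P$. Then $\sum_{3D}w\le C|D|\min_Dw^*$. By Hölder's inequality again,

$$
\sum_{\Pi_D}\Gamma_t(x,y)v_xv_y\le\alpha_D^{1/3}\Big(\frac C{|D|}\Big(\sum_{3D}w\Big)^2\Big)^{2/3}\le C\gamma_D\min_D(w^*)^{4/3}.
$$

Sum over $D$, and apply (7) to the level sets $\Omega_\lambda=\{(w^*)^{4/3}>\lambda\}$:

$$
v^{\mathsf T}\Gamma_tv\le C\int_0^\infty\sum_{D\subset\Omega_\lambda}\gamma_D\,d\lambda\le CK^{5/6}\sum_z w^*(z)^{4/3}\le CK^{5/6}\|v\|_2^2 .
$$

The last step uses the maximal theorem on $\ell^{4/3}$ and the bound $\sum w^{4/3}\le C\|v\|_2^2$. Since $\Gamma_t$ is symmetric with nonnegative entries, the lemma follows. ∎

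### 3.3. Proof of Proposition 4

Let $\theta=\varepsilon/2$, and define $q\in(1,2)$ by $1-1/q=\theta/2$. On the event of Lemma 5, Riesz–Thorin interpolation between $\ell^1$ and $\ell^2$ gives $\|\Gamma_t\|_q\le CK^{1-\theta/6}$. Off that event we still have $\|\Gamma_tJa_t\|_q\le CKn^2$.

Put $u(t)=\mathbb E\|a_t\|_q$. Taking norms in (4) yields

$$
u(t)\le u(1)+n^{-10}+\int_t^1\lambda(r)u(r)\,dr,
$$

where $\lambda(r)=CK$ for $r<K^{-1/2}$, and $\lambda(r)=CK^{1-\theta/6}$ otherwise. Since $\int_0^1\lambda=o(K)$, Grönwall's lemma gives $u(0)\le n^{o(1)}(u(1)+n^{-10})$.

Finally, $\|a_0\|_1\le|V|^{\theta/2}u(0)\le Cn^\theta u(0)$ and $u(1)\le\mathbb E\|a_1\|_1$. Together with (5), this proves (2). ∎

## 4. Percolation in the cross section

We now prove Theorem 1. Fix $s<s_1<s_2<1$. In this section constants may depend on $s_1$ and $s_2$. Until the last step we take $\beta\le\beta_c$.

### 4.1. The self-dual point

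Under $\mu$, the bond configuration on $\mathbb L$ is positively associated. It is invariant under the symmetries of $\mathbb L$, because these extend to symmetries of $\mathbb Z^d$.

The dual lattice of $\mathbb L$ is formed by the white faces, and a dual edge is open when its spin is $-$. Translating $P$ by one step and reversing all spins shows that the dual configuration has the same law as the primal one. Hence a $(k+1)\times k$ rectangle is crossed lengthwise with probability $1/2$. In particular, (1) fails for $s=1$.

By (d), dual crossings of rectangles with a fixed aspect ratio have probabilities bounded below. Four such crossings form a dual circuit in an annulus. By the FKG inequality there is an absolute constant $c_0>0$ such that, for large $r$ and any set of active vertices,

$$
\mu(A(v,r))\le1-c_0 . \tag{8}
$$

### 4.2. A small negative field

Let $L$ be large, and write $A=A(0,L)$. Let $\Phi(h,s')$ be the probability of $A$ when the spins have law $\mu^{E_{3L},h}$ and the vertices are active with probability $s'$. This function increases in both arguments. Put $h_0=L^{-a}$, where $a\in(0,1/10]$ will be fixed below. We shall show that

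$$
\Phi(-2h_0,s_2)\longrightarrow0\qquad(L\to\infty). \tag{9}
$$

We first bound the probability of a long open path. Let $h\le-h_0$ and $v\in B_{2L}$. Consider the radii $r_j=4^j\lceil L^{1/4}\rceil$ with $2r_j\le L^{1/2}$, and the annuli $H_j=E_{2r_j}(v)\setminus E_{r_j}(v)$. There are at least $c\log L$ of them, and their mutual distances exceed $r_0$. By (c), for large $L$,

$$
C_1M(r_0)\le CL^{-1/8}\le h_0 .
$$

Condition on the spins in all annuli other than $H_j$. Raising these spins to $+$ and removing the negative field outside $H_j$ only increases the law on $H_j$. By Lemma 3, the conditional law on $H_j$ is therefore dominated by $\mu$. Applying (8), with all vertices active, to each annulus in turn gives

$$
\mu^{E_{3L},h}\big(\text{an open path joins }v\text{ to distance }L^{1/2}\big)\le L^{-c_1}. \tag{10}
$$

Here $c_1\in(0,1/2]$ does not depend on $a$. We now fix $a=\min(c_1/2,1/10)$.

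For $L<k<2L$, explore all open paths in $B_{2L}$ that start from $\partial B_k$, ignoring blocking. At each vertex reached, reveal whether it is active and the states of its edges. This determines $A$, since every path realizing $A$ meets $\partial B_k$. By (10), the probability that a given variable is revealed, averaged over $k$, is at most $CL^{-c_1}$.

The joint law of the spins and activities satisfies the FKG lattice condition. Averaging (e) over $k$ gives, for $h\le-h_0$ and $0<s'<1$,

$$
\Phi(1-\Phi)\le CL^{-c_1}(\partial_h\Phi+\partial_{s'}\Phi).
$$

By (8) we have $1-\Phi\ge c_0$ in this range. Integrating the derivative of $\log\Phi$ along the segment from $(-2h_0,s_2)$ to $(-h_0,s_2+h_0)$, we obtain

$$
\Phi(-2h_0,s_2)\le\exp(-cL^{c_1-a}).
$$

This proves (9).

### 4.3. Trading the field for diagonals

An edge is *pivotal* if changing its spin changes whether $A$ occurs. A vertex is pivotal if changing its activity does so.

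**Lemma 6.** *Let $L$ be large, and let the edge $e$ be pivotal. By changing spins and activities within distance $5$ of $e$, one can make a vertex within distance $5$ of $e$ pivotal.*

*Proof.* Close $e$, so that $A$ fails. Activate the vertices within distance $5$ of $e$ one at a time. If $A$ occurs at some stage, the last vertex activated is pivotal. Otherwise all these vertices are now active, and $e$ is still pivotal.

From now on we change only edges between these active vertices, so the set of blocked vertices stays fixed. Put $\mathrm{In}=B_L$ and $\mathrm{Out}=\partial B_{2L}$. Delete the blocked vertices outside these two sets. Then $A$ is ordinary connection from In to Out in what remains of $B_{2L}$.

The edge $e$ is far from at least one of the two sets. The argument is symmetric in them, so suppose that it is far from Out. Write $e=uv_0$, where $u$ is connected to In and $v_0$ to Out. Choose a self-avoiding open path $v_0,v_1,v_2,v_3,\dots$ to Out. None of its vertices is connected to In.

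Close all edges at $v_0$, $v_1$ and $v_2$. Then $u$ is still connected to In, $v_3$ is still connected to Out, and $A$ fails.

If the path $u,v_0,v_1,v_2,v_3$ goes straight through one of $v_0,v_1,v_2$, open this path. Otherwise it turns three times. We may then choose coordinates with $u=(-1,0)$, $v_0=(0,0)$ and $v_1=(0,1)$, and three cases remain.

- If $v_3=(1,0)$, open $u,v_0,v_3$, which is straight at $v_0$.
- If $v_2=(-1,1)$ and $v_3=(-1,2)$, open $u,v_2,v_3$, which is straight at $v_2$.
- If $v_2=(1,1)$ and $v_3=(1,2)$, let $z=(1,0)$. If $z$ is connected to In, open $z,v_2,v_3$, which is straight at $v_2$. If not, open $u,v_0,z,v_2,v_3$, which is straight at $v_0$.

In every case $A$ now occurs. The indicated vertex has exactly two open edges, they are collinear, and removing the vertex separates In from Out. Deactivating it blocks it, so it is pivotal. ∎

Let $|h|\le1$ and $s'\in[s_1,s_2]$. The modification in Lemma 6 changes probabilities by a bounded factor and has boundedly many preimages. Hence the expected number of pivotal edges is at most $C$ times the expected number of pivotal vertices. The latter equals $\partial_{s'}\Phi$, by Russo's formula for the independent activities.

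Apply Proposition 4 with $\varepsilon=a/2$ to $f(\sigma)=\mathbb P(A\mid\sigma)$, in a square of side at most $CL$ containing $E_{3L}$. The mean of $|\nabla_xf|$ is the probability that $x$ is pivotal, so

$$
\partial_h\Phi=\sum_{x\in E_{3L}}\operatorname{Cov}(f,\sigma_x)\le CL^{a/2}\big(\partial_{s'}\Phi+L^{-10}\big).
$$

Parametrize the segment from $(h_0,s_1)$ to $(-2h_0,s_2)$ by $[0,1]$. For large $L$, the derivative of $\Phi$ along it is

$$
(s_2-s_1)\,\partial_{s'}\Phi-3h_0\,\partial_h\Phi\ge\big(s_2-s_1-CL^{-a/2}\big)\partial_{s'}\Phi-CL^{-10}\ge-CL^{-10}.
$$

Combining this with (9), we conclude that, uniformly in $\beta\le\beta_c$,

$$
\Phi(h_0,s)\le\Phi(h_0,s_1)\le\Phi(-2h_0,s_2)+CL^{-10}\longrightarrow0 . \tag{11}
$$

### 4.4. Renormalization

We use the following form of the Peierls argument. Let some points of $\mathbb Z^2$ be declared bad at random. Suppose that any $N$ points at mutual distances at least $20$ are all bad with probability at most $\delta_0^N$, where $\delta_0=16^{-1600}$.

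Then a given point starts a path of $N$ distinct bad points, with diagonal steps allowed, with probability at most $2^{-N}$. Indeed, there are at most $8^N$ such paths, and each contains at least $N/1600$ points at mutual distances at least $20$.

Let $\Lambda\subset\mathbb Z^d$ be the set of sites within distance $L$ of $E_{3L}$. By Lemma 3 and (c), the probability of $A$ under the Ising measure on $\Lambda$ with plus boundary condition is at most $\Phi(h_0,s)$. By (11), we can fix $L$ so that this probability is at most $\delta_0/2$ for all $\beta\le\beta_c$.

This probability refers to a fixed finite volume, so it is continuous in $\beta$. It is therefore at most $\delta_0$ for all $\beta\le\beta_1$, with some $\beta_1>\beta_c$.

Call $v\in\mathbb Z^2$ bad if $A(Lv,L)$ occurs. For points at mutual distances at least $20$, the corresponding translates of $\Lambda$ are disjoint and non-adjacent. By the Markov property and monotonicity in the boundary condition, the Peierls hypothesis holds under $\mu^+_\beta$ for all $\beta\le\beta_1$.

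For large $n$, a plus path in $G_s$ from the origin to distance $n$ produces a path of at least $cn/L$ bad points starting near the origin. This proves (1), and with it Theorem 1. ∎

## 5. Percolation in high dimensions

We turn to Theorem 2. Write $b=2d\beta$, and let $m=m^*(\beta)$ be the spontaneous magnetization, which increases with $\beta$. Bricmont, Kesten, Lebowitz and Schonmann [23] proved that, for fixed $b$,

$$
m^*(b/2d)\longrightarrow m_b\qquad(d\to\infty),
$$

where $m_b$ is the largest solution of $m_b=\tanh(bm_b)$. Together with the classical bound $\beta_c\ge1/(2d)$, this gives $2d\beta_c\to1$. The definition of $b_c$ says that $m_{b_c}=m_c$.

Theorem 1 covers $b\le1$. We may therefore assume that $b\ge1$ and $b_->1$.

### 5.1. The field felt by the plane

For $x\in P$ put

$$
X_x=\frac1{2d}\sum_{y\sim x,\ y\notin P}(\sigma_y-m).
$$

Given all other spins, $\sigma_x=+$ with probability $(1+\tanh F_x)/2$, where $F_x=\beta\sum_{y\sim x}\sigma_y$. Clearly

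$$
|F_x/b-m-X_x|\le4/d . \tag{12}
$$

Let $\mathcal G$ be the inverse of the positive graph Laplacian of $\mathbb Z^d$, and write $\sigma(g)=\sum_xg_x\sigma_x$. Gaussian domination [17] holds on a torus in a uniform positive field. Let the torus grow and then let the field decrease to zero. For finitely supported $g$ with $\sum_xg_x=0$, this gives

$$
\mu_\beta^+(e^{\sigma(g)})\le\exp\big(g^{\mathsf T}\mathcal Gg/(2\beta)\big).
$$

For a general finitely supported $g$, apply this to $g$ minus a distant translate of $g$. Since $\mu_\beta^+$ is mixing, we obtain

$$
\mu_\beta^+(e^{\sigma(g)})\,\mu_\beta^+(e^{-\sigma(g)})\le\exp(g^{\mathsf T}\mathcal Gg/\beta).
$$

Jensen's inequality for the second factor then yields

$$
\mu_\beta^+\big(e^{\sigma(g)-m\sum_xg_x}\big)\le\exp(g^{\mathsf T}\mathcal Gg/\beta). \tag{13}
$$

For finite $H\subset P$, choose $g$ so that the exponent on the left of (13) is $\lambda\sum_{x\in H}X_x$. Let $\chi(k)$ be the average of $\cos k_3,\dots,\cos k_d$. The symbol of the Laplacian is at least $2(d-2)(1-\chi)$, so Parseval's identity gives

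$$
g^{\mathsf T}\mathcal Gg\le\frac{\lambda^2|H|}{2d}\,I_d,\qquad I_d=\int_{[-\pi,\pi]^{d-2}}\frac{\chi^2}{1-\chi}\,\frac{dk}{(2\pi)^{d-2}} .
$$

The number $I_d$ is the expected number of returns to the origin of simple random walk on $\mathbb Z^{d-2}$, and it tends to $0$. Optimizing over $\lambda$ and using $b\ge1$, we obtain for every $\varepsilon>0$

$$
\mu^+_\beta(X_x>\varepsilon\text{ for all }x\in H)\le\rho_d^{|H|},\qquad\rho_d=e^{-\varepsilon^2/(4I_d)}\longrightarrow0 . \tag{14}
$$

The same bound holds with $-X_x$ in place of $X_x$.

### 5.2. Comparison with independent percolation

Suppose first that $b\le b_-$. Choose $\varepsilon>0$ with $b_-(m_{b_-}+2\varepsilon)<\operatorname{artanh}m_c$, and call $x$ *exceptional* if $X_x>\varepsilon$. This notion depends only on the spins off $P$.

By (12), there is $p<p_c$, independent of $d$ and $b$, such that for large $d$ every non-exceptional site is plus with conditional probability at most $p$. Condition on the spins off $P$, and sample those in $P$ one by one. This couples them to a site percolation $\eta$ of density $p$, independent of the spins off $P$, in which every non-exceptional plus site is occupied.

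Clusters of $\eta$ have exponentially decaying radii [24]. We can thus fix $l$ so that $\eta$ joins $[-l,l]^2$ to the boundary of $[-2l,2l]^2$ with probability at most $\delta_0/2$. Call $v\in\mathbb Z^2$ bad if the translate of this event by $lv$ occurs, or if $lv+[-2l,2l]^2$ contains an exceptional site.

By (14) and the independence of $\eta$, any $N$ points at mutual distances at least $20$ are all bad with probability at most $(\delta_0/2+25l^2\rho_d)^N$. For large $d$ the Peierls argument applies, and all plus clusters in $P$ are finite.

Suppose next that $b\ge b_+$. Choose $\varepsilon>0$ with $b_+(m_{b_+}-2\varepsilon)>\operatorname{artanh}m_c$, and now call $x$ exceptional if $X_x<-\varepsilon$. By (12), for large $d$ every non-exceptional site is minus with conditional probability at most some fixed $p<1-p_c$.

The number $1-p_c$ is the site threshold of the square lattice with all diagonals added [25]. The preceding argument therefore shows that minus clusters on that lattice have exponentially decaying radii. By the Borel–Cantelli lemma, only finitely many of them surround the origin, and all are finite. Planar duality then gives an infinite nearest-neighbour plus cluster.

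Thus $2d\beta_p\to b_c$. Since $2d\beta_c\to1$, Theorem 2 follows. ∎

## 6. Conclusions

For $d\ge4$ the GS clusters on a coordinate plane are subcritical at the Curie point. The largest of them in an $n\times n$ window typically has diameter $O(\log n)$, so their boundaries contain no macroscopic curves. This disproves the four-dimensional coincidence reported in [4] and the dimension-independent reduction suggested there.

Within the family $G_s$, the plane is critical at $T_c$ only at the self-matching point $s=1$. Theorem 2 shows that $T_p$ and $T_c$ differ by only about one percent even in infinite dimension, which may explain why simulations have had difficulty separating them.

The three-dimensional case remains open. There the available bound on the covariance matrix in Section 3 is a power of $n$ rather than a logarithm, and our proof of Proposition 4 breaks down. Some input on the dimension is unavoidable, since $T_p=T_c$ for $d=2$. The simulations in [5] suggest that the conclusion $T_p<T_c$ does hold for $d=3$.
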